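\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Normal forms of integrable diffeomorphisms]{Integrable diffeomorphisms: sharp normal form theorems and convergence without arithmetic conditions}
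\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $p$ commuting germs of diffeomorphisms of $(\CC^n,0)$ with $q\ge1$ independent first integrals. We determine exactly the linear parts for which all such families have an integrable normal form, in the formal and in the holomorphic category. We then prove that the normalization converges under a twist condition on the nonlinear terms, with no restriction on the small divisors. The twist condition is generic when $p+q=n$ and $p,q\ge2$. These results extend theorems of Jiang--Stolovitch and of Gong--Stolovitch.
\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point, an analytic dynamical system can be simplified by a formal change of coordinates. The resulting normal form is a faithful model of the dynamics when the change of coordinates converges. Convergence is usually obtained from an arithmetic condition on the eigenvalues, or from symmetries and first integrals, that is, from \emph{integrability}.

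For vector fields, the second approach goes from the theorems of Vey \cite{Vey} and Ito \cite{Ito} to that of Zung \cite{Zung}, according to which every analytically integrable vector field has a convergent normalization. Stolovitch \cite{St00,St05}, extending work of Bruno \cite{Bruno}, treated commuting vector fields whose integrability is only formal, under a Diophantine condition.

For maps the situation is different. Moser \cite{Moser} normalized area-preserving maps at a hyperbolic point. Zhang \cite{Zhang} normalized a map with $n-1$ first integrals and an eigenvalue off the unit circle. At an elliptic point of the plane, however, Gong \cite{Gong} showed that a first integral does not ensure convergence, whatever the irrational rotation number; see also \cite{CSSW}.

Jiang and Stolovitch \cite{JS} considered $p$ commuting maps with semi-simple linear parts and $q=n-p$ first integrals. Their main theorem gives a formal integrable normal form when the linear parts are projectively hyperbolic, or have weakly non-resonant integrable generators. For convergence they add the hypothesis that the linear parts are of \emph{Poincar\'e type}, and apply a theorem of Gong and Stolovitch \cite[Theorem 4.13]{GS}. That theorem, which is also the one reported in the recent survey \cite{GS26}, excludes small divisors altogether. Small divisors are allowed in \cite{St15,Raissy}, for formally linearizable families satisfying a Bruno condition.

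In this article we prove the following.
\begin{itemize}
\item The formal theorem holds if and only if the resonances span a space of dimension $q$. For $q\ge1$, semi-simplicity is a consequence and need not be assumed (Theorem \ref{thm:formal}).
\item The Poincar\'e type hypothesis can be replaced by a twist condition on the first nonlinear terms of the normal form (Theorem \ref{thm:conv}). The condition is empty in the Poincar\'e type case. It is generic when $p+q=n$ and $p,q\ge2$, even at elliptic points with Liouville eigenvalues. This is our main result.
\item With no condition on the nonlinear terms, Poincar\'e type is necessary for convergence when $q\ge1$ (Theorem \ref{thm:div}). It holds automatically for projectively hyperbolic integrable systems (Corollary \ref{cor:main}).
\end{itemize}
The smooth category is not considered here.

The convergence proof suspends the maps to vector fields along a torus and uses the degree-doubling method of \cite{Bruno,St00}; see \cite{Chav} for that method near a torus. Lowest order terms of commuting flows were already exploited in \cite{Ito,St05}. The new ingredient is Lemma \ref{lem:division}. Under the twist condition the resonances of the nonlinear normal form have codimension two, and the homological equations can be solved with a polynomial loss, however small the divisors are.

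\medskip
Throughout, $\Phi_1,\dots,\Phi_p$ are commuting formal or holomorphic diffeomorphisms of $(\CC^n,0)$. Coordinates are chosen so that the semi-simple part of $D\Phi_i(0)$ is $A_i=\operatorname{diag}(\mu_{i1},\dots,\mu_{in})$. All conjugacies are tangent to the identity. First integrals $F_1,\dots,F_q$ are \emph{independent} if $dF_1\wedge\dots\wedge dF_q\not\equiv0$. We do not assume $p+q=n$ unless we say so. Write $\mu_i^k=\prod_l\mu_{il}^{k_l}$ and $\la k,\xi\ra=\sum_lk_l\xi_l$, and set
\begin{align*}
\Omega&=\{\omega\in\NN^n:\ \mu_i^\omega=1\text{ for all }i\},\\
\mathcal R&=\{\gamma-e_l:\ \gamma\in\NN^n,\ |\gamma|\ge2,\ 1\le l\le n,\ \mu_i^\gamma=\mu_{il}\text{ for all }i\},\\
V&=\operatorname{Vect}_\RR\mathcal R,\qquad \ft=\{\xi\in\CC^n:\ \la k,\xi\ra=0\text{ for all }k\in V\}.
\end{align*}
Note that $\Omega\subset V$. A power series is \emph{invariant} if its exponents lie in $\Omega$. For a vector $b$ of numbers or functions, put
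\[
e^bx=(e^{b_1}x_1,\dots,e^{b_n}x_n),\qquad Z_b=\sum_lb_lx_l\partial_{x_l}.
\]

\begin{definition}
An \textbf{integrable normal form} is a family
\begin{equation}\label{eq:nf}
N_i(x)=A_ie^{a_i(x)}x,\qquad i=1,\dots,p,
\end{equation}
where $a_i$ is a vector of invariant series, $a_i(0)=0$, and $\la\omega,a_i\ra=0$ for all $\omega\in\Omega$. It is \textbf{complete} if the coefficients of the $a_i$ lie in $\ft$.
\end{definition}

The first notion is the normal form of \cite{JS} and the second is that of \cite{GS}. They agree when $\Omega$ spans $V$.

\begin{example}
Let $A_1=\operatorname{diag}(-e^{\sqrt{-1}},e^{-\sqrt{-1}})$, with first integral $x_1^2x_2^2$. Both eigenvalues have modulus one, and no logarithm of $A_1$ annihilates $x_1^2x_2^2$. So neither hypothesis of \cite{JS} holds. Here $\dim V=1$, and Theorem \ref{thm:formal} applies with $q=1$.
\end{example}

\section{Preliminaries and normal forms}

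A family is in \emph{Poincar\'e--Dulac normal form} if each $\Phi_i$ commutes with each $A_j$. Every commuting family is formally conjugate to such a family \cite[Th\'eor\`eme 4.3.2]{Chap}. In that case
\begin{equation}\label{eq:jordan}
\Phi_i=A_i\circ\exp X_i,
\end{equation}
where $X_i$ is a formal vector field with nilpotent linear part, invariant under all the $A_j$. On each space of jets of functions, \eqref{eq:jordan} is the multiplicative Jordan decomposition.

\begin{lemma}\label{lem:PD}
A conjugacy between two Poincar\'e--Dulac normal forms commutes with the $A_i$. A map $\Theta$ which is tangent to the identity and commutes with the $A_i$ preserves $Z_\xi$ for $\xi\in\ft$, and conjugates complete normal forms to complete normal forms.
\end{lemma}

\begin{proof}
The first assertion is the uniqueness of the Jordan decomposition. The nonlinear terms of $\Theta$ are resonant, so $\Theta(e^\xi x)=e^\xi\Theta(x)$ for $\xi\in\ft$. Hence $\Theta^*Z_\xi=Z_\xi$ and $\Theta^{-1}N_i\Theta(x)=A_ie^{a_i(\Theta(x))}x$.
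\end{proof}

Define $L:\RR^n\to\RR^p$ by $(Lk)_i=\sum_lk_l\ln|\mu_{il}|$. It vanishes on $V$. As in \cite{JS}, the family is \emph{projectively hyperbolic} if $L$ has rank $p$. The set of \emph{neutral directions} is
\[
E=\{k\in\RR_{\ge0}^n:\ Lk=0\}\setminus V.
\]
We shall see in Proposition \ref{prop:poincare} that $E$ is empty exactly when the $A_i$ are of Poincar\'e type. Given positive integer weights $w=(w_1,\dots,w_n)$, we give $x^\gamma$ the \emph{degree} $\la w,\gamma\ra$.

\begin{definition}\label{def:twist}
A complete normal form is \textbf{twisted} if there are weights $w$ and an integer $d\ge1$ such that
\begin{itemize}
\item $a_i=P_i+(\text{terms of degree}>d)$, with $P_i$ homogeneous of degree $d$ or zero;
\item for every $k\in E$, the polynomials $\la k,P_1\ra,\dots,\la k,P_p\ra$ span a space of dimension at least two, and have no common irreducible factor other than coordinates $x_l$.
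\end{itemize}
\end{definition}

If $E=\emptyset$, every complete normal form is twisted: take $w=(1,\dots,1)$ and $d=1$.

\begin{example}\label{ex:twist}
Let $n=4$, $p=2$ and $A_i=\operatorname{diag}(\alpha_i,\alpha_i^{-1},\beta_i,\beta_i^{-1})$ with $|\alpha_i|=|\beta_i|=1$. Assume only that no nonzero $(l_1,l_2)\in\ZZ^2$ satisfies $\alpha_i^{l_1}\beta_i^{l_2}=1$ for both values of $i$. Then $\dim V=2$, and the invariant series are the series in $u=x_1x_2$ and $v=x_3x_4$. Take
\[
P_1=\sqrt{-1}\,(u,-u,v,-v),\qquad P_2=\sqrt{-1}\,(-v,v,u,-u).
\]
As linear forms in $(u,v)$, the polynomials $\la k,P_1\ra$, $\la k,P_2\ra$ have determinant $-(k_1-k_2)^2-(k_3-k_4)^2$, which does not vanish on $E$. So every complete normal form beginning with these terms is twisted.
\end{example}

We now state the results. We shall see that a family has at most $\rank\Omega$ independent first integrals, so the restriction on $q$ below costs nothing.

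\begin{theorem}\label{thm:formal}
Fix $A_1,\dots,A_p$ and an integer $q$ with $0\le q\le\rank\Omega$.
\begin{enumerate}
\item Suppose $\dim V=q$. Then every commuting formal family with $q$ independent formal first integrals is formally conjugate to a complete normal form. Here $D\Phi_i(0)=A_i$ is assumed if $q=0$, and is part of the conclusion if $q\ge1$.
\item Suppose $\dim V>q$. Then some commuting holomorphic family with linear parts $A_i$ and $q$ independent monomial first integrals is not formally conjugate to an integrable normal form.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conv}
A holomorphic family which is formally conjugate to a twisted complete normal form is holomorphically conjugate to a complete normal form.
\end{theorem}

\begin{theorem}\label{thm:div}
Suppose $\Omega\ne\{0\}$ and $E\ne\emptyset$. Then there is a commuting holomorphic family with linear parts $A_i$ which has all $x^\omega$, $\omega\in\Omega$, as first integrals and is formally conjugate to a complete normal form, but is not holomorphically conjugate to any Poincar\'e--Dulac normal form.
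\end{theorem}

\begin{corollary}\label{cor:main}
Fix $A_1,\dots,A_p$ and $1\le q\le\rank\Omega$. Consider the commuting holomorphic families with $q$ independent first integrals (formal or holomorphic).
\begin{enumerate}
\item All of them are holomorphically conjugate to integrable normal forms if and only if $\dim V=q$ and $E=\emptyset$. Both conditions hold if $p+q=n$ and the $A_i$ are projectively hyperbolic.
\item Suppose $\dim V=q$, $p+q=n$ and $p,q\ge2$. There are weights $w$ with the following property. Let $d$ be the least degree of a nonconstant invariant monomial, and let $\mathcal P$ be the space of invariant homogeneous polynomials of degree $d$. Then there is a closed semi-algebraic set $\mathcal S\subset(\ft\otimes\mathcal P)^p$, of real codimension at least $p-1$, such that every family having a formal normal form \eqref{eq:nf} with $(P_1,\dots,P_p)\notin\mathcal S$ is holomorphically conjugate to an integrable normal form.
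\end{enumerate}
\end{corollary}

Theorem \ref{thm:formal}(1) contains the main theorem of \cite{JS}, by Lemma \ref{lem:JS} below. The case $E=\emptyset$ of Theorem \ref{thm:conv} is the theorem of Gong and Stolovitch, which our proof does not use. Theorem \ref{thm:div} shows that the twist condition cannot be dropped. It is of course not necessary for an individual family, as linear families show.

\section{Proof of the formal theorem}

The inequality in the next lemma is of a classical kind; see \cite{FGZ} for a single map.

\begin{lemma}\label{lem:FI}
If a family in Poincar\'e--Dulac normal form has $q$ independent first integrals, then $q\le\rank\Omega$. If equality holds, then $X_i(x^\omega)=0$ for all $i$ and all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
A vector fixed by a linear automorphism is fixed by its semi-simple and unipotent parts. Applied to the jets of $F_j$, this shows that $F_j$ is invariant and that $X_i(F_j)=0$. Work over the fraction field of $\CC[[x]]$. The forms $d(x^\omega)/x^\omega=\sum_l\omega_l\,dx_l/x_l$, $\omega\in\Omega$, span a space of dimension $\rank\Omega$, which contains the independent forms $dF_j$. So $q\le\rank\Omega$. In case of equality the $dF_j$ are a basis of this space, and $X_i$ annihilates all of it.
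\end{proof}

\begin{lemma}\label{lem:JS}
Suppose $p+q=n$ and $q\le\rank\Omega$. If the $A_i$ are projectively hyperbolic, then $\dim V=q$ and $E=\emptyset$. If they have independent weakly non-resonant logarithms in the sense of \cite{JS}, then $\dim V=q$.
\end{lemma}

\begin{proof}
We have $\dim V\ge q$. In the first case $V\subset\ker L$ and $\dim\ker L=q$, so $V=\ker L$. In the second case the logarithms $\operatorname{diag}(\lambda_i)$ satisfy $\la k,\lambda_i\ra=0$ for all $k\in\mathcal R$, by the definition of weak non-resonance. Hence $\dim V\le n-p$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{thm:formal}.}
(1) We may assume \eqref{eq:jordan}. If $q=0$, there are no resonances and $X_i=0$. Let $q\ge1$. Then $\Omega$ spans $V$, and Lemma \ref{lem:FI} gives
\begin{equation}\label{eq:log}
\sum_l\omega_lX_i(x_l)/x_l=0,\qquad\omega\in\Omega.
\end{equation}
We claim that $x_l$ divides $X_i(x_l)$. If $\omega_l>0$ for some $\omega\in\Omega$, this follows from \eqref{eq:log} on clearing denominators. Otherwise $V\subset\{k_l=0\}$. Let $x^\gamma$ occur in $X_i(x_l)$ and take $\omega\in\Omega\setminus\{0\}$. Then $\gamma+\omega-e_l\in\mathcal R$, so $\gamma_l=1$. This proves the claim.

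Thus $X_i=Z_{a_i}$ with $a_i$ invariant. Nilpotency gives $a_i(0)=0$, and \eqref{eq:log} says that $a_i$ has coefficients in $\ft$. In particular $X_i(a_i)=0$, so $\exp X_i(x)=e^{a_i(x)}x$.

(2) If $\rank\Omega>q$, choose independent $\omega^0,\dots,\omega^q\in\Omega$, and $\xi\in\CC^n$ orthogonal to $\omega^1,\dots,\omega^q$ but not to $\omega^0$. Put $X=x^{\omega^0}Z_\xi$. If $\rank\Omega=q$, choose $\gamma-e_l\in\mathcal R$ outside the span of $\Omega$. For $\omega\in\Omega$ we then have $\gamma-e_l+\omega\notin\NN^n$, so $\gamma_l=\omega_l=0$. Put $X=x^\gamma\partial_{x_l}$.

In both cases the maps $A_i\circ\exp X$ commute and have $q$ independent monomial first integrals. By Lemma \ref{lem:PD}, a conjugacy to \eqref{eq:nf} would conjugate $\exp X$ to $\exp Z_{a_1}$. It preserves the first nonlinear term, so $X$ would be the lowest homogeneous part of $Z_{a_1}$. This is impossible: $X(x^{\omega^0})\neq0$ in the first case, and $x_l$ does not divide $X(x_l)$ in the second.\qed

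\section{Cases in the analytic category}

Let $\bar k$ be the orthogonal projection of $k\in\RR^n$ on $V^\perp$. Fix $\lambda_i\in\CC^n$ with $e^{\lambda_{il}}=\mu_{il}$, and put
\[
\delta(k,\nu)=\big(\la k,\lambda_i\ra+2\pi\sqrt{-1}\,\nu_i\big)_{1\le i\le p}\in\CC^p,\qquad (k,\nu)\in\RR^n\times\RR^p.
\]
The real part of this vector is $Lk=L\bar k$. The letters $C$ and $c$ in estimates denote positive constants which may change from line to line.

According to \cite[Definition 4.11]{GS}, the $A_i$ are of \emph{Poincar\'e type} if there are $c,C$ with the following property. Whenever $Q\in\NN^n$ and $(\mu_i^Q)_i\ne(\mu_{il})_i$, there are $Q'\in\NN^n$ with $Q-Q'\in\pm\Omega$ and an index $i$ such that $\mu_i^{Q'}\ne\mu_{il}$ and $|(LQ')_i|>c|Q'|-C$.

\begin{proposition}\label{prop:poincare}
The $A_i$ are of Poincar\'e type if and only if $E=\emptyset$.
\end{proposition}

\begin{proof}
Poincar\'e type gives $|LQ|\ge c|\bar Q|-C$ on $\NN^n$, since $\bar Q=\bar Q'$ and since $\bar Q$ is bounded for resonant $Q$. By scaling, $|Lk|\ge c|\bar k|$ on $\RR^n_{\ge0}$. So $E=\emptyset$.

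Conversely, let $E=\emptyset$. Subtract elements of $\Omega$ from $Q$ until we reach a \emph{reduced} $Q'\in\NN^n$, one which dominates no nonzero element of $\Omega$ componentwise. We claim that $|LQ'|\ge c|Q'|$ for all but finitely many reduced $Q'$. If not, $Q'/|Q'|$ tends along some sequence to a nonzero $\kappa\in\RR^n_{\ge0}\cap\ker L\subset V$. As $V$ is spanned by the integer vectors of $\mathcal R$, some $\omega\in\Omega$ has the same support as $\kappa$. Then $Q'$ eventually dominates $\omega$, a contradiction. For large $Q'$, the index $i$ maximizing $|(LQ')_i|$ has the required properties. The finitely many other $Q'$ are absorbed in $C$.
\end{proof}

\subsection*{\textit{Convergent case}}

Fix $w$, $d$ and $P_i$ as in Definition \ref{def:twist}. Degrees and orders of series refer to $w$. We write $O(M)$ for terms of degree at least $M$, $f^{<M}$ for the part of $f$ of degree less than $M$, and $t\cdot x=(t^{w_1}x_1,\dots,t^{w_n}x_n)$. Put
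\[
\|f\|_r=\sum_\gamma|f_\gamma|r^{\la w,\gamma\ra},\qquad \|f\|_{r,K}=\sum_\gamma\la w,\gamma\ra^K|f_\gamma|r^{\la w,\gamma\ra}.
\]
The norm of a vector or of a family of series is the sum of the norms of its entries. Let $\mathbf D$ be the closed unit disc and $\mathbf T=\{|x_1|=\dots=|x_n|=1\}$.

The first lemma quantifies the fact that most discs miss a set of codimension two. It has to be stated for the $C^K$ norm, because in the iteration the normal form is not controlled on any fixed larger domain.

\begin{lemma}\label{lem:line}
Let $\mathcal G$ be a compact family of polynomial maps $\CC\times\CC^n\to\CC^p$ of bounded degree, whose zero sets have codimension at least two near $\mathbf D\times\mathbf T$. There are $K\in\NN$ and $\eps_0>0$ with the following property. Let $B\subset\CC^n$ be a closed ball of radius $h\le\eps_0$ centred on $\mathbf T$. Let $G$ be a polynomial map within $\eps_0$ of some $G^0\in\mathcal G$ in $C^K(\mathbf D\times B)$. Then there is $x\in B$ such that $|G(t,x)|\ge h^K$ for all $t\in\mathbf D$.
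\end{lemma}

\begin{proof}
\emph{Step 1.} We find an integer $b$, a neighborhood $O$ of $\mathbf D\times\mathbf T$, and a neighborhood $\mathcal U$ of $\mathcal G$ for the sup norm on a large ball, such that for every $K$, every polynomial map $G'\in\mathcal U$ of ordinary degree less than $K$, and all small $\eta$,
\begin{equation}\label{eq:vol}
\operatorname{vol}\{x:\ |G'(t,x)|\le\eta\text{ for some $t$ with }(t,x)\in O\}\le C_K\,\eta^{2/b}.
\end{equation}
By compactness it suffices to work near one map $G^0$ and one point $z^0\in\mathbf D\times\mathbf T$. We may assume $G^0(z^0)=0$. Take a nonzero component of $G^0$, and a linear combination of the components which vanishes on no local branch of its zero set. This gives a linear map $\pi:\CC^p\to\CC^2$ such that $\{\pi G^0=0\}$ has codimension two at $z^0$. Choose an affine complex $2$-plane through $z^0$, and a closed ball $\Delta$ about $z^0$ in it, on which $\pi G^0$ vanishes only at $z^0$. Let $b$ be the multiplicity of this zero.

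For $G'$ close to $G^0$ and a small translate $\Delta'$ of $\Delta$, the map $F=\pi G'|_{\Delta'}$ satisfies $|F|>c$ on $\partial\Delta'$. By Rouch\'e's theorem it is a branched covering of degree $b$ over $\{|y|<c\}$. Let $z\in\Delta'$ with $|F(z)|<c/2$. Choose a unit linear form $\ell$ with $|\ell(z-z')|\ge c_b|z-z'|$ for the at most $b$ zeros $z'$ of $F$. The function $y\mapsto\prod_{F(z')=y}\ell(z-z')$, with multiplicities, is holomorphic and uniformly bounded on $\{|y|<c\}$, and vanishes at $y=F(z)$. Its value at $0$ is therefore $O(|F(z)|)$. Hence
\[
\operatorname{dist}(z,F^{-1}(0))\le C|G'(z)|^{1/b}.
\]
The zeros of $F$ are isolated in $\Delta'$, so they lie on components of $\{\pi G'=0\}$ of dimension $n-1$. By B\'ezout's inequality these components have total degree at most $K^2$, hence volume at most $CK^2$ in a fixed ball. By Lelong's inequality, they have volume at least $c\rho^{2n-2}$ in any ball of radius $\rho$ centred on them (see \cite{Chirka} for these facts). Take $\rho=\eta^{1/b}$. Near $z^0$, the set $\{|G'|\le\eta\}$ is then covered by $C_K\rho^{2-2n}$ balls of radius $C\rho$. Projecting to $\CC^n$ gives \eqref{eq:vol}.

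\emph{Step 2.} Fix $K>b(n+1)$, larger than the degrees in $\mathcal G$. Cover $\mathbf D$ by $Ch^{-2}$ discs of radius $h$ centred in $\mathbf D$. This divides $\mathbf D\times B$ into convex pieces of diameter $O(h)$. On each piece, $G$ is within $C_Kh^K$ of one of its Taylor polynomials $G'$ of degree $K-1$, and $G'\in\mathcal U$ if $\eps_0$ is small. By \eqref{eq:vol}, the points $x\in B$ which violate the conclusion form a set of volume at most $C_Kh^{2K/b-2}$. For small $h$ this is less than $\operatorname{vol}B=ch^{2n}$.
\end{proof}

We shall use Carleson's corona theorem with bounds \cite[Chapter VIII]{Garnett}: if $G=(G_1,\dots,G_p)$ is holomorphic on the open unit disc and $0<\eta\le|G|\le1$, then there are holomorphic functions $B_i$ with $\sum B_iG_i=1$ and $|B_i|\le C_p\eta^{-4}$.

\begin{lemma}[Division lemma]\label{lem:division}
There are constants $K,C,\eps>0$, depending only on the $\lambda_i$, $w$, $d$ and the $P_i$, with the following property. Let $0<r\le\eps$. Let $a_i$ be polynomials with coefficients in $\ft$ such that
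\begin{equation}\label{eq:close}
a_i=P_i+O(d+1),\qquad\|a-P\|_{r,K}\le\eps r^d.
\end{equation}
Let $k=\gamma-e_l$ with $\gamma\in\NN^n$, let $\nu\in\ZZ^p$, and assume $\delta=\delta(k,\nu)\ne0$. Put $g_i=\delta_i+\la k,a_i\ra$. If power series $u,f_1,\dots,f_p$ satisfy $g_iu=f_i+O(M)$ for all $i$, then
\[
\|u^{<M-d}\|_r\le CM^Cr^{-d}\,\|f^{<M}\|_r.
\]
\end{lemma}

\begin{proof}
We may assume that $M>d$ and that the $a_i$ and $f_i$ have degree less than $M$. We have $\|\la k,a_i\ra\|_r\le C_0|\bar k|r^d$ for some $C_0\ge1$. Put $C_1=2\sqrt p\,C_0$. If $|\delta|\ge C_1(1+|\bar k|)r^d$, choose $i$ with $|\delta_i|$ largest. The geometric series gives $\|1/g_i\|_r\le r^{-d}$, and we are done. So assume
\begin{equation}\label{eq:small}
|\delta|<C_1(1+|\bar k|)r^d.
\end{equation}

\emph{The direction of $k$ is almost neutral.} The projection of $\ZZ^n$ is a lattice in $V^\perp$, and $\mathcal R$ generates a subgroup of finite index in $V\cap\ZZ^n$. So when $\bar k$ is bounded, $(e^{\delta_i})_i=(\mu_i^k)_i$ takes finitely many values, and the nonzero $\delta$ stay away from $0$. Hence \eqref{eq:small} forces $|\bar k|\to\infty$ as $r\to0$. It also gives $|L\bar k|/|\bar k|\to0$. Moreover $\bar k$ is within distance $1$ of the projection of $\RR^n_{\ge0}$, which is a closed cone. Therefore, as $r\to0$, the vector $\bar k/|\bar k|$ tends uniformly to the compact set $\Sigma=\{\bar\kappa/|\bar\kappa|:\kappa\in E\}$. If $E=\emptyset$, this shows that \eqref{eq:small} does not occur for small $r$.

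\emph{Normalization.} Replace $x$ by $r\cdot x$ and divide the $g_i$ and $f_i$ by $|\bar k|r^d$. Then apply to the vectors $(g_i)$ and $(f_i)$ a unitary matrix which sends $(g_i(0))$ to $(\delta^0,0,\dots,0)$, with $0\le\delta^0\le2C_1$. Since $|\bar k|\ge1$, it remains to prove $\|u^{<M-d}\|_1\le CM^C\|f\|_1$ for the new data. We now have
\[
g_1=\delta^0+Q_1+\cdots,\qquad g_i=Q_i+\cdots\quad(i\ge2),
\]
where $(Q_i)$ is the image of $(\la\kappa,P_i\ra)$ under a unitary matrix, for some $\kappa\in\Sigma$. The dots have order at least $d$, and their norm $\|\cdot\|_{1,K}$ tends to $0$ with $\eps$. Put
\begin{align*}
G(t,x)&=\big(g_1(t\cdot x),\ t^{-d}g_2(t\cdot x),\dots,t^{-d}g_p(t\cdot x)\big),\\
G^0(t,x)&=\big(\delta^0+t^dQ_1(x),\ Q_2(x),\dots,Q_p(x)\big).
\end{align*}
The possible maps $G^0$ form a compact family $\mathcal G$. By the twist condition, $Q_i\ne0$ for some $i\ge2$. A common irreducible factor of the components of $G^0$ is thus independent of $t$. It then divides all the $Q_i$, so it is a coordinate $x_l$. Hence Lemma \ref{lem:line} applies to $\mathcal G$, and it provides $K$ and $\eps_0$. As the $g_i$ have degree less than $M$, the $C^K$ norm of $G-G^0$ on $\mathbf D\times\{|x_l|\le1+1/M\}$ is bounded by a constant times the norm $\|\cdot\|_{1,K}$ of the dots. We choose $\eps$ so that it is at most $\eps_0$.

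\emph{Division along a disc.} Let $u_j$ be the homogeneous part of $u$ of degree $j<M-d$. Let $x^0\in\mathbf T$ maximize $|u_j|$ on $\mathbf T$. On $\{|x_l|\le1+1/M\}$ we have $|u_j|\le e|u_j(x^0)|$. By Cauchy's estimate, $|u_j|\ge\frac12|u_j(x^0)|$ on the ball $B$ of centre $x^0$ and radius $h=c/M$, for a small constant $c$. Lemma \ref{lem:line} gives $x\in B$ with $h^K\le|G(t,x)|\le C$ on $\mathbf D$. The corona theorem gives $B_i(t)$ with $\sum B_i(t)G_i(t,x)=1$ and $|B_i|\le CM^{4K}$. Consequently
\[
t^du(t\cdot x)\equiv t^dB_1(t)f_1(t\cdot x)+\sum_{i\ge2}B_i(t)f_i(t\cdot x)\pmod{t^M}.
\]
The right side is bounded by $CM^{4K}\|f\|_1$ on the unit disc. So is its coefficient of $t^{j+d}$, which is $u_j(x)$. Every coefficient of $u_j$ is at most $|u_j(x^0)|\le2|u_j(x)|$. There are at most $M^n$ monomials of degree less than $M$, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:conv}.}
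Let $\Phi_i\Psi=\Psi N_i$, where $\Psi$ is formal and $N_i=A_ie^{\hat a_i}x$ is twisted.

\smallskip
\emph{Step 1: suspension.} For $s\in\RR^p$ let $A^sx=e^{\sum s_i\lambda_i}x$. For $\nu\in\ZZ^p$ let $\Phi^\nu=\Phi_1^{\nu_1}\cdots\Phi_p^{\nu_p}$. Take $\beta\in C_c^\infty((-1,1)^p)$ with $\sum_\nu\beta(s-\nu)=1$, and define
\[
\Phi^s=\sum_{\nu\in\ZZ^p}\beta(s-\nu)\,A^{s-\nu}\circ\Phi^\nu,\qquad N^s(x)=A^se^{\sum s_i\hat a_i(x)}x.
\]
The germ $\Phi^s$ has linear part $A^s$ and agrees with $\Phi^\nu$ for $s=\nu$. We have $\Phi^{s+e_i}=\Phi^s\Phi_i$ and $N^{s+e_i}=N^sN_i$.

Let $Y_i$ be the image of $\partial_{s_i}$ under $(s,x)\mapsto(s,\Phi^s(x))$. This vector field is $\ZZ^p$-periodic and smooth in $s$, and holomorphic in $x$ on a fixed polydisc. The same construction with $N^s$ gives $S_i+Z_{\hat a_i}$, where
\[
S_i=\partial_{s_i}+Z_{\lambda_i}.
\]
Here and below, an invariant series $a(x)$ is identified with the periodic series $a(A^{-s}x)$. Such a series is annihilated by the $S_i$ and by the $Z_\xi$, $\xi\in\ft$.

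The formal map $H_s=\Phi^s\Psi(N^s)^{-1}$ is periodic in $s$ and tangent to the identity, and $H^*Y_i=S_i+Z_{\hat a_i}$. Give $x^\gamma\partial_{x_l}$ the degree $\la w,\gamma-e_l\ra$. Let $m_0>2d+\max w_l$ be an integer, to be chosen later. Pull back the $Y_i$ by a Taylor polynomial in $x$ of $H$, of sufficiently high degree. We obtain fields $X_i$, smooth in $s$ and holomorphic in $x$, which satisfy for $m=m_0$
\begin{equation}\label{eq:ind}
X_i=e^{\ad\hat U}(S_i+Z_{\hat a_i}),\qquad\hat U=O(m).
\end{equation}
Here $\hat U$ is a formal vector field in $x$ with smooth periodic coefficients.

\smallskip
\emph{Step 2: types and norms.} Expand vector fields in the monomials $e^{2\pi\sqrt{-1}\la\nu,s\ra}x^\gamma\partial_{x_l}$. Let $\|\cdot\|_r$ be the sum of the moduli of the coefficients, each multiplied by $r^{\text{degree}}$. With $k=\gamma-e_l$, call $\tau=(\delta(k,\nu),\bar k)$ the \emph{type} of the monomial. It records the eigenvalues of $\ad S_i$ and of $\ad Z_\xi$, $\xi\in\ft$. The norm is additive over types. Within one type, $\nu$ is determined by $k$, so setting $s=0$ preserves the norm.

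Let $U$ have type $(\delta,\bar k)$, and let $a_i$ be invariant with coefficients in $\ft$. Then
\begin{equation}\label{eq:bracket}
[U,S_i+Z_{a_i}]=-(\delta_i+\la k,a_i\ra)U+Z_{U(a_i)},
\end{equation}
and this field has the same type. In degrees at least $m_0$, the equality $\delta=0$ implies $k\in\mathcal R$, hence $\bar k=0$. We call this type \emph{resonant}. For resonant $U$ the series $U(a_i)$ is invariant, and \eqref{eq:bracket} gives
\begin{equation}\label{eq:res}
e^{\ad U}(S_i+Z_{a_i})=S_i+Z_{e^Ua_i}.
\end{equation}

For homogeneous fields of degrees $j,j'\ge1$ we have $\|[U,W]\|_r\le C(j+j')\|U\|_r\|W\|_r$. For fields of positive order this gives $\|[U,W]\|_{re^{-\sigma}}\le C\sigma^{-1}\|U\|_r\|W\|_r$. Applying this $j$ times with $\sigma/j$ in place of $\sigma$, we get
\begin{equation}\label{eq:lie}
\tfrac1{j!}\|(\ad U)^jW\|_{re^{-\sigma}}\le(C\|U\|_r/\sigma)^j\,\|W\|_r.
\end{equation}

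\smallskip
\emph{Step 3: from $m$ to $m'=2m-d$.} Assume \eqref{eq:ind}. Put $a_i=\hat a_i^{<m}$ and $R_i=X_i-S_i-Z_{a_i}=O(m)$. Split $\hat U^{<m'}$ into its resonant part $U^0$ and the rest $U$, and set $X_i'=e^{-\ad U}X_i$. By the Campbell--Hausdorff formula,
\[
e^{-\ad U}e^{\ad\hat U}e^{-\ad U^0}=e^{\ad\hat U'}\quad\text{with}\quad\hat U'=O(m').
\]
By \eqref{eq:res}, the $X_i'$ satisfy \eqref{eq:ind} at order $m'$, with $\hat a_i'=e^{U^0}\hat a_i=\hat a_i+O(m)$. Define $a_i'$ and $R_i'$ accordingly.

Suppose that $r\le\eps$ and that \eqref{eq:close} holds. From \eqref{eq:ind} we get
\begin{equation}\label{eq:R}
R_i=Z_{\hat a_i-a_i}+[\hat U,S_i+Z_{a_i}]+O(2m).
\end{equation}
For a nonresonant type $\tau=(\delta,\bar k)$, with $g_i=\delta_i+\la k,a_i\ra$, this reads
\begin{equation}\label{eq:hom}
g_i\hat U^\tau=-R_i^\tau+Z_{\hat U^\tau(a_i)}+O(2m).
\end{equation}
Apply both sides to $a_j$. The field $Z_{\hat U^\tau(a_i)}$ annihilates $a_j$, because $\hat U^\tau(a_i)$ has coefficients in $\ft$. Thus
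\[
g_i\,\hat U^\tau(a_j)=-R_i^\tau(a_j)+O(2m+d),\qquad\|R_i^\tau(a_j)\|_r\le Cmr^d\|R_i^\tau\|_r.
\]
Lemma \ref{lem:division}, applied at $s=0$, gives $\|\hat U^\tau(a_j)^{<2m}\|_r\le Cm^C\|R^\tau\|_r$. Now apply the lemma to the $l$-th component of \eqref{eq:hom}, with $M=2m+w_l$. Summing over $l$ and $\tau$, we obtain
\begin{equation}\label{eq:U}
\|U\|_r\le Cm^Cr^{-d}\|R\|_r.
\end{equation}

Let $T_i=[U,S_i+Z_{a_i}]$. By \eqref{eq:R}, $T_i^{<m'}$ is the nonresonant part of $R_i^{<m'}$. The other terms of $T_i$ come from $[U,Z_{a_i}]$. So $\|T_i\|_r\le\|R_i\|_r+Cm\|U\|_r$. Moreover
\[
Z_{a_i'-a_i}+R_i'=X_i'-S_i-Z_{a_i}=\sum_{j\ge0}(-\ad U)^j\Big(\frac{R_i}{j!}-\frac{T_i}{(j+1)!}\Big).
\]
The two terms on the left have no degree in common, and both are $O(m)$. By \eqref{eq:lie} with $\sigma=1/m$, if $\|U\|_r\le1/(Cm)$, then
\begin{equation}\label{eq:step}
\|a'-a\|_{r'}+\|R'\|_{r'}\le Cm^Cr^{-d}\,\theta^m\|R\|_r\qquad\text{for } 0<\theta\le1,\ r'\le\theta re^{-1/m}.
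\end{equation}
We now fix one constant $C\ge2$ valid in \eqref{eq:U}, in \eqref{eq:step} and in the condition preceding \eqref{eq:step}. It does not depend on $m_0$.

\smallskip
\emph{Step 4: iteration.} Let $\ell=C+K+1$ and $m_{j+1}=2m_j-d$. Choose $m_0$ so large that
\[
\sum_j2m_j^{-1/2}\le1,\qquad Cm^Ce^{2d-\sqrt m}\le2^{-\ell}\quad\text{for all }m\ge m_0.
\]
For $r_0\le1/e$ put $r_{j+1}=r_j\,r_0^{2/\sqrt{m_j}}$. Then $r_j\ge r_0^2$. Let $a^{(j)},R^{(j)},U^{(j)}$ be the data of Step 3 at order $m_j$. We claim that, if $r_0$ is small enough,
\begin{equation}\label{eq:claim}
\|a^{(j)}-a^{(j-1)}\|_{r_j}+\|R^{(j)}\|_{r_j}\le r_0^{2d+1}m_j^{-\ell}\qquad\text{for all }j\ge0,
\end{equation}
where $a^{(-1)}=a^{(0)}$.

For $j=0$ this holds because $R^{(0)}$ is smooth in $s$ and holomorphic in $x$, so that $\|R^{(0)}\|_{r_0}$ is at most a constant times $r_0^{m_0}$. Assume \eqref{eq:claim} up to $j$. With a constant $C'$ depending only on $a^{(0)}$,
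\[
\|a^{(j)}-P\|_{r_j,K}\le C'r_j^{d+1}+r_0^{2d+1}\sum_{i\le j}m_i^{K-\ell}\le(C'+1)r_0r_j^d.
\]
So \eqref{eq:close} holds for small $r_0$. By \eqref{eq:U}, $\|U^{(j)}\|_{r_j}\le Cr_0/m_j\le1/(Cm_j)$ if $r_0\le C^{-2}$. Apply \eqref{eq:step} with $\theta=r_0^{1/\sqrt{m_j}}$. The factor in front of $\|R^{(j)}\|_{r_j}$ is at most $Cm_j^Cr_0^{\sqrt{m_j}-2d}\le2^{-\ell}$. This proves \eqref{eq:claim} for $j+1$. The conditions imposed on $r_0$ do not depend on $j$.

Let $D_r=\{|x_l|<r^{w_l}\text{ for all }l\}$. The bound on $U^{(j)}$ shows that $\exp(-U^{(j)})$ maps $D_{r_{j+1}}$ into $D_{r_j}$ for every $s$. The maps $\exp(-U^{(0)})\circ\dots\circ\exp(-U^{(j)})$ are therefore uniformly bounded on $D_{r_0^2}$. Their Taylor coefficients are eventually constant in $j$, so their formal limit is holomorphic in $x$. Compose it with the Taylor polynomial of Step 1. We get a periodic family $H_s'$ of holomorphic germs, tangent to the identity, with $H'^*Y_i=S_i+Z_{a_i^\infty}$, where $a^\infty=\lim a^{(j)}$.

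Let $N_i'$ and $N'^s$ be built from $a^\infty$. The map $(\Phi^s)^{-1}H_s'N'^s$ preserves every $\partial_{s_i}$, so it does not depend on $s$. Comparing $s=0$ with $s=e_i$ gives $\Phi_iH_0'=H_0'N_i'$.\qed

\subsection*{\textit{Divergent case}}

We prove Theorem \ref{thm:div} by building a normal form which is resonant on a sequence of level sets of a first integral, and then inserting an obstruction on each of them. Fix $\kappa\in E$ and a real vector $\xi\in\ft$ with $\la\kappa,\xi\ra=1$, and write $Z=Z_\xi$. In this subsection $c$ is a complex variable.

\begin{lemma}\label{lem:curve}
There are a bounded holomorphic map $\alpha:\{|c|<1\}\to\CC^p$ with $\alpha(0)=0$, and vectors $k_j\in\NN^n$, $j\ge1$, such that the numbers $c_j=1/\la k_j,\xi\ra$ satisfy $c_1\le1/2$, $0<c_{j+1}\le c_j/10$, and the functions
\[
\chi_{ij}(c)=\mu_i^{k_j}e^{\la k_j,\xi\ra\alpha_i(c)}
\]
satisfy $\chi_{ij}(c_j)=1$ for all $i,j$.
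\end{lemma}

\begin{proof}
Let $J$ be the support of $\kappa$, and let $\Gamma\subset\CC^p$ be the closure of the group $\delta(\ZZ^J\times\ZZ^p)$. Its identity component $W$ is a real vector space and is open in $\Gamma$. Since $L\kappa=0$, we have $\delta(\kappa,\nu^*)=0$ for some $\nu^*\in\RR^p$. By Dirichlet's theorem, arbitrarily large multiples of $(\kappa,\nu^*)$ are arbitrarily close to integer vectors. Adding these integer vectors to a given element of $\ZZ^J\times\ZZ^p$, we see the following: every point of $W$ is a limit of vectors $\delta(k,\nu)\in W$ with $k\in\NN^n$, $\nu\in\ZZ^p$ and $\la k,\xi\ra\to+\infty$.

Start with $\alpha=0$. Suppose that $\alpha$ is a polynomial with coefficients in $W$, that $\alpha(0)=0$, and that $\delta(k_l,\nu_l)+\alpha(c_l)/c_l=0$ for $l<j$. Choose $\delta(k_j,\nu_j)\in W$ close to $-\alpha'(0)$, with $c_j$ small. Then $v=\delta(k_j,\nu_j)+\alpha(c_j)/c_j$ lies in $W$ and is as small as we wish. Subtract from $\alpha$ the polynomial
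\[
v\,c\prod_{l<j}\frac{c-c_l}{c_j-c_l}.
\]
The relations now hold for $l\le j$, and we can make the correction smaller than $2^{-j}$ on the unit disc. The limit has the required properties.
\end{proof}

For a function $u(c,x)$ let $[u](c,x)=(c,e^{u(c,x)\xi}x)$. Then $[u]\circ[v]=[u*v]$, where $u*v=v+u\circ[v]$. For $0\le\sigma\le1$ let $B^\sigma=\{|x_l|<2-\sigma\text{ for all }l\}$ and
\begin{align*}
O^\sigma&=\{c\ne0:\ |c-c_j|>(1+\sigma)c_j/10\text{ for all }j\}\times B^\sigma,\\
O_j^\sigma&=\{|c-c_j|<(4-\sigma)c_j/10\}\times B^\sigma.
\end{align*}
The sets $O_j^0$ are pairwise disjoint. The next lemma is a variant of the splitting lemmas of Cartan and of Forstneri\v c \cite{Fo}, and is proved by the same iteration.

\begin{lemma}\label{lem:glue}
Let $v_j$ be holomorphic on $O^0\cap O_j^0$ and vanish for $x=0$. If $\eta=\sum_j\sup|v_j|$ is small enough, there are holomorphic functions $u$ on $O^1$ and $u_j$ on $O_j^1$, vanishing for $x=0$ and bounded by $C\eta$, such that $u=u_j*v_j$ on $O^1\cap O_j^1$.
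\end{lemma}

\begin{proof}
Suppose the $v_j$ are given at level $\sigma$, and let $\tau>0$ with $\eta/\tau^2$ small. Split the Laurent series of $v_j$ in $c-c_j$ into its regular and principal parts, $v_j=v_j^++v_j^-$. Put
\[
f=\sum_lv_l^-,\qquad f_j=\sum_{l\ne j}v_l^--v_j^+.
\]
These functions are holomorphic and bounded by $C\eta/\tau$ on $O^{\sigma+\tau/2}$ and $O_j^{\sigma+\tau/2}$ respectively, and $f-f_j=v_j$. The constant is uniform because all the annuli have the same modulus. The functions
\[
v_j'=(f_j\circ[v_j]-f_j)\circ[f]^{-1}
\]
are defined at level $\sigma+\tau$ and satisfy $v_j'*f=f_j*v_j$. Cauchy's estimate gives $\sup|v_j'|\le C\tau^{-2}\eta\sup|v_j|$, so $\eta'\le C\tau^{-2}\eta^2$.

Iterate from $\sigma=0$, with $\tau=2^{-m-2}$ at step $m$. For small $\eta$ the errors tend to zero quadratically. The products $\cdots*f^{(1)}*f^{(0)}$ and $\cdots*f_j^{(1)}*f_j^{(0)}$ converge on $O^1$ and $O_j^1$ to the required functions.
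\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:div}.}
\emph{Construction.} Let $N_i=A_i\circ[\alpha_i]$, where $A_i$ acts on $x$ only. These maps commute. Since $\la k_j,\xi\ra\ne0$, we have $k_j\notin\Omega$, so $\chi_{ij}(0)\ne1$ for some $i$. Let $n_j\ge1$ be the least order of vanishing at $c_j$ of the functions $1-\chi_{ij}^{-1}$, $1\le i\le p$. For small $\eps_j>0$ put
\[
[v_j]=\exp\big(\eps_j(c-c_j)^{-n_j}x^{k_j}Z\big).
\]
The image of $x^{k_j}Z$ under $N_i$ is $\chi_{ij}^{-1}x^{k_j}Z$. Therefore
\[
M_{ij}:=[v_j]N_i[v_j]^{-1}=\exp\big(t_{ij}(c)x^{k_j}Z\big)\circ N_i,\qquad t_{ij}=\eps_j\frac{1-\chi_{ij}^{-1}}{(c-c_j)^{n_j}}.
\]
The functions $t_{ij}$ are holomorphic at $c_j$, and $t_{ij}(c_j)\ne0$ for some $i$. Choose the $\eps_j$ so small that Lemma \ref{lem:glue} applies and that $t_{ij}x^{k_j}$ is uniformly small on $O_j^0$.

The maps $[u]N_i[u]^{-1}$ and $[u_j]M_{ij}[u_j]^{-1}$ agree on the overlaps. They define commuting maps $A_i\circ[\varphi_i]$ for $0<|c|<1$ and $x$ in a fixed small polydisc. Here $\varphi_i$ is holomorphic and uniformly close to $\alpha_i$, and $\varphi_i(c,0)=\alpha_i(c)$. Being bounded, $\varphi_i$ extends holomorphically across $c=0$. Fix $\omega\in\Omega\setminus\{0\}$. The graph $c=x^\omega$ is invariant, so the germs
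\[
\Phi_i(x)=A_ie^{\phi_i(x)\xi}x,\qquad\phi_i(x)=\varphi_i(x^\omega,x),
\]
commute. They have linear parts $A_i$ and preserve every invariant monomial.

\emph{Formal normalization.} Commutation reads $\phi_j+\phi_i\circ\Phi_j=\phi_i+\phi_j\circ\Phi_i$. Suppose the terms of the $\phi_i$ with $|\gamma|<m$ are invariant. Then
\[
(\mu_j^\gamma-1)\phi_{i,\gamma}=(\mu_i^\gamma-1)\phi_{j,\gamma}\qquad\text{for }|\gamma|=m.
\]
So one conjugacy $x\mapsto e^{\psi(x)\xi}x$, with $\psi$ homogeneous of ordinary degree $m$, removes the non-invariant terms of that degree from all the $\phi_i$. In the limit, a formal map $\Psi$ of this shape makes $\Psi\Phi_i\Psi^{-1}$ a complete normal form. The field $Y=\Psi^*Z$ is preserved by the $\Phi_i$, and $Y=\theta Z$ with $\theta(0)=1$. By Lemma \ref{lem:PD}, every Poincar\'e--Dulac normalization gives the same $Y$.

\emph{Divergence.} Suppose that some Poincar\'e--Dulac normalization converges. Then $\theta$ is holomorphic. The pull-back of $Y$ by $[u_j](c_j,\cdot)$ is $\theta_jZ$, with $|\theta_j-1|\le C|x|$ uniformly in $j$. Take $j$ large and $i$ with $t:=t_{ij}(c_j)\ne0$. Put
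\[
M=M_{ij}(c_j,\cdot),\qquad y=x^{k_j},\qquad\mathcal L=\{x\in(\CC^*)^n:\ x^\omega=c_j\}.
\]
On $\mathcal L$, in a neighborhood of $0$ independent of $j$, the map $[u_j](c_j,\cdot)$ conjugates $M$ to $\Phi_i$. So $M$ preserves $\theta_jZ$ there.

The manifold $\mathcal L$ is a coset of the group $\{x^\omega=1\}$. Let $\varpi$ be a translation-invariant holomorphic volume form on it. The map $N_i(c_j,\cdot)$ is a translation which fixes $y$, because $\chi_{ij}(c_j)=1$. The flow of $yZ$ preserves $\varpi/y$, because $d(\iota_Z\varpi)=0$. Hence $M$ preserves $yZ$ and $\varpi/y$. It therefore preserves the function $y/\theta_j$ and the form $\varpi/\theta_j$. Integrating the flow of $yZ$ gives
\[
y^{-1}\circ M=y^{-1}-t/c_j.
\]
Let $\mathcal T=\{x\in\mathcal L:\ |x_l|=c_j^{1/|\omega|}\text{ for all }l\}$, with a translation-invariant orientation. Within $\mathcal L\cap\{|x|\le Cc_j^{1/|\omega|}\}$, the map $M|_{\mathcal T}$ is homotopic to the translation of $\mathcal T$ by the unitary part of $A_i$. So the closed form $y^{-1}\varpi/\theta_j$ and its pull-back by $M$ have the same integral over $\mathcal T$. Thus
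\[
\frac t{c_j}\int_{\mathcal T}\frac{\varpi}{\theta_j}=0.
\]
But $\varpi|_{\mathcal T}$ is a nonzero multiple of the Haar measure, and $\theta_j$ is close to $1$ on $\mathcal T$. This is a contradiction.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:main}.}
Part (1) follows from Theorems \ref{thm:formal}, \ref{thm:conv}, \ref{thm:div} and Lemma \ref{lem:JS}.

For (2), consider the componentwise minimal elements of $\Omega\setminus\{0\}$. They are finite in number and generate $\Omega$, so there are at least two. Suppose that for each $w\in\RR_{>0}^n$ only one of them minimized $\la w,\cdot\ra$. By connectedness it would be the same one for all $w$. It would then be dominated by the others, which is absurd. So the minimum is attained twice for some $w$. This condition is given by rational linear equations and inequalities, so we may take $w$ integral. Then $\dim\mathcal P\ge2$.

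Let $\mathcal B\subset\mathcal P^p$ be the constructible set of tuples which span a space of dimension at most one, or have a common irreducible factor other than a coordinate. Fix one nonzero entry $Q$ of such a tuple. Each other entry lies in $\CC Q$, or is a multiple of one of the finitely many irreducible factors of $Q$ which are not coordinates. These conditions define proper subspaces of $\mathcal P$, since $\mathcal P$ contains monomials. Hence $\mathcal B$ has complex codimension at least $p-1$.

For each real unit vector $k\in V^\perp$, the linear map $(P_i)\mapsto(\la k,P_i\ra)$ is onto $\mathcal P^p$. The preimage of $\mathcal B$ thus has real codimension at least $2(p-1)$. These vectors $k$ form a sphere of dimension $n-q-1=p-1$. The union of the preimages is therefore semi-algebraic of codimension at least $p-1$, and so is its closure $\mathcal S$. Outside $\mathcal S$ the normal form is twisted, and Theorem \ref{thm:conv} applies.\qed

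\section{Real case}

Let $\Phi_1,\dots,\Phi_p$ be commuting formal or analytic diffeomorphisms of $(\RR^n,0)$. Choose $\Pi\in GL_n(\CC)$ such that the semi-simple part of $D\Phi_i(0)$ is $B_i=\Pi A_i\Pi^{-1}$.

\begin{theorem}
If the family $\Pi^{-1}\Phi_i\Pi$ satisfies the hypotheses of Theorem \ref{thm:formal}(1) (resp.\ of Theorem \ref{thm:conv}), then a real formal (resp.\ real analytic) map conjugates the $\Phi_i$ to $\Pi N_i\Pi^{-1}$, where $(N_i)$ is a complete normal form.
\end{theorem}

\begin{proof}
There is a complex formal (resp.\ holomorphic) map $\Psi$ such that $\Psi\Phi_i\Psi^{-1}$ has the stated form. The semi-simple part $\Phi_i^{ss}=\Psi^{-1}B_i\Psi$ of $\Phi_i$ is real, by the uniqueness of the Jordan decomposition. The equations $\Psi\circ\Phi_i^{ss}=B_i\Psi$ are thus linear in $\Psi$ with real coefficients. So they are also satisfied by the map $\Psi'$ whose Taylor coefficients are the real parts of those of $\Psi$. This map is tangent to the identity and converges if $\Psi$ does. Since $\Psi'\Psi^{-1}$ commutes with the $B_i$, Lemma \ref{lem:PD} shows that $\Psi'$ is the required conjugacy.
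\end{proof}

In particular, every projectively hyperbolic real analytic integrable system with $q=n-p\ge1$ has a real analytic normalization. So does every pair of real analytic maps of $\RR^4=\{x_2=\bar x_1,\ x_4=\bar x_3\}$ whose formal normal form is as in Example \ref{ex:twist}, however well its rotation angles are approximated by rational multiples of $\pi$.

\begin{thebibliography}{99}

\bibitem{Bruno} A. D. Bruno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288.

\bibitem{Chap} M. Chaperon, \emph{G\'eom\'etrie diff\'erentielle et singularit\'es de syst\`emes dynamiques}, Ast\'erisque 138--139 (1986).

\bibitem{Chav} C. Chavaudret, \emph{Normal form of holomorphic vector fields with an invariant torus under Brjuno's A condition}, arXiv:1412.2615.

\bibitem{CSSW} A. Chenciner, D. Sauzin, S. Sun and Q. Wei, \emph{Elliptic fixed points with an invariant foliation: some facts and more questions}, arXiv:2111.07714.

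\bibitem{Chirka} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{FGZ} A. Ferragut, A. Gasull and X. Zhang, \emph{Meromorphic first integrals of analytic diffeomorphisms}, J. Math. Anal. Appl. 519 (2023), 126796.

\bibitem{Fo} F. Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. 191 (2003), 143--189.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded analytic functions}, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{Gong} X. Gong, \emph{Fixed points of elliptic reversible transformations with integrals}, arXiv:math/9506201.

\bibitem{GS} X. Gong and L. Stolovitch, \emph{Real submanifolds of maximum complex tangent space at a CR singular point, I}, Invent. Math. 206 (2016), 293--377.

\bibitem{GS26} X. Gong and L. Stolovitch, \emph{A survey on normal forms of real submanifolds with CR singularity}, arXiv:2605.13157.

\bibitem{Ito} H. Ito, \emph{Convergence of Birkhoff normal forms for integrable systems}, Comment. Math. Helv. 64 (1989), 412--461.

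\bibitem{JS} K. Jiang and L. Stolovitch, \emph{Complete integrability of diffeomorphisms and their local normal forms}, arXiv:2007.10630.

\bibitem{Moser} J. Moser, \emph{The analytic invariants of an area-preserving mapping near a hyperbolic fixed point}, Comm. Pure Appl. Math. 9 (1956), 673--692.

\bibitem{Raissy} J. Raissy, \emph{Holomorphic linearization of commuting germs of holomorphic maps}, arXiv:1005.3434.

\bibitem{St00} L. Stolovitch, \emph{Singular complete integrability}, Publ. Math. IH\'ES 91 (2000), 133--210.

\bibitem{St05} L. Stolovitch, \emph{Normalisation holomorphe d'alg\`ebres de type Cartan de champs de vecteurs holomorphes singuliers}, Ann. of Math. 161 (2005), 589--612.

\bibitem{St15} L. Stolovitch, \emph{Family of intersecting totally real manifolds of $(\CC^n,0)$ and germs of holomorphic diffeomorphisms}, arXiv:1603.02646.

\bibitem{Vey} J. Vey, \emph{Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. 100 (1978), 591--614.

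\bibitem{Zhang} X. Zhang, \emph{Analytic integrable systems: analytic normalization and embedding flows}, J. Differential Equations 254 (2013), 3000--3022.

\bibitem{Zung} N. T. Zung, \emph{Convergence versus integrability in Poincar\'e--Dulac normal form}, Math. Res. Lett. 9 (2002), 217--228.

\end{thebibliography}

\end{document}
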